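\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\res}{res}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\tv}{\tilde v}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Matroid Prophet Inequalities with Conservative Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"ustle, Cohen and Leonardi showed that a prediction which never overestimates can improve the single-item prophet inequality at no cost in the worst case. The ratio stays at $1/2$ when the prediction is useless and rises to $3/4$ when it is exact. We prove that the same two constants are attainable on every matroid, given a lower bound on the value of each element. Both are optimal. The algorithm does not know the quality of the prediction, and an adversary who sees all values may choose both the prediction and the arrival order.

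We also study the full trade-off. When the elements are predicted independently, we determine it exactly: for $0<\eta\le1/2$, the best robustness compatible with consistency $1-\eta^2$ is $2\eta(1-\eta)$, as for a single item. For arbitrary conservative predictions we attain at least half of this robustness.
\end{abstract}

\section{Introduction}

A prophet inequality bounds the loss from deciding online. Independent non-negative values $X_1,\dots,X_n$ with known distributions are revealed one at a time, and each must be accepted or discarded on the spot. If one value may be accepted, a threshold rule earns half of the expected maximum, and no algorithm guarantees more \cite{KS,SC84}. Kleinberg and Weinberg \cite{KW} proved that the constant remains $1/2$ when the accepted elements may form any independent set of a matroid. This covers limited inventories, nested quotas and spanning trees.

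A decision-maker may also have a forecast of the values that will actually be realized. Following the literature on algorithms with predictions \cite{MV}, we call an algorithm
\begin{itemize}
\item \emph{$C$-consistent} if its competitive ratio is at least $C$ when the prediction is exact;
\item \emph{$R$-robust} if its competitive ratio is at least $R$ for every admissible prediction.
\end{itemize}
Br\"ustle, Cohen and Leonardi \cite{BCL} showed that unrestricted predictions force $C+R\le1$, even for one item. An algorithm that keeps the classical guarantee then gains nothing in the worst case. They also showed that one-sided errors change the picture. Given a lower bound on the realized maximum, a single-item algorithm can be $1/2$-robust and $3/4$-consistent, and this is best possible.

We ask whether this gain survives when many elements are selected. An estimate of the optimal value is not the right prediction for this problem. In a direct sum of many copies of one instance the optimum is concentrated, so the distributions already supply such an estimate. We use the per-element model of \cite[Appendix A]{BCL}, with the conservative restriction. Before the first arrival, the algorithm receives a vector $\tv$ with
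\[
0\le \tv_i\le X_i\qquad\text{for every element }i.
\]
The prediction has \emph{quality} $\alpha$ if in addition $\tv_i\ge\alpha X_i$ for all $i$.

\subsection{Our Results and Techniques}

\paragraph{Algorithm Oblivious to Prediction Quality}
Our main result is that a matroid constraint costs nothing.

\medskip
\noindent\textbf{Theorem (Optimal Guarantee for Matroids)} Every matroid admits a $1/2$-robust and $3/4$-consistent algorithm. Without knowing the quality $\alpha$, it attains ratio at least $\max\{1/2,\,3\alpha/4\}$. No $1/2$-robust algorithm is more than $3/4$-consistent, even in rank one.
\medskip

The analysis of \cite{KW} uses that an element's value is independent of the decisions made before it arrives. A prediction destroys this independence. It can hide a rare large value and, in exactly that event, steer the algorithm toward elements that block it. We prevent this by splitting the matroid into a chain of minors, called \emph{layers}, with one threshold each. The prediction then affects only which basis of the above-threshold elements is accepted in each layer.

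Layering has a cost. Two valuable elements may \emph{collide}, meaning that they are dependent in their layer although the prophet takes both. The single-item constants leave no room for a first-order loss, so collisions must be paid for. We define the thresholds through the worst basis that the algorithm could end up with, and prove that collisions force these thresholds up by enough (Theorem~\ref{thm:layers}). This is the main technical step. When collisions are frequent, we combine the layered rule with a second rule that ignores the layers.

\paragraph{The Consistency--Robustness Frontier}
Call a prediction \emph{separable} if the pairs $(X_i,\tv_i)$ are independent across elements, as when each buyer has a separate forecaster. The algorithm does not know how the forecasters behave.

\medskip
\noindent\textbf{Theorem (Trade-off)} Let $0<\eta\le1/2$. Every matroid admits a $(1-\eta^2)$-consistent algorithm that is $2\eta(1-\eta)$-robust against separable predictions, and this is optimal. Against all conservative predictions, the same consistency is compatible with robustness $\eta(1-\eta)$.
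\medskip

For comparison, randomizing between the predicted optimum and a prediction-free algorithm guarantees robustness only $\eta^2$ at this consistency.

\paragraph{What Remains Open}
For arbitrary predictions and $\eta<1/2$, our bounds on robustness differ by a factor of two. We do not claim that $\max\{1/2,3\alpha/4\}$ is optimal for intermediate $\alpha$, where \cite{BCL} obtain the larger value $1/2+\alpha^3/4$ for one item. We also do not claim that our thresholds can be computed in polynomial time.

\subsection{Related Work}
The closest work is \cite{BCL}, which treats one item. Our hard instance is theirs with different parameters. Other single-item models supply an inaccurate prior \cite{Bai} or an oracle about future values \cite{HHL}. Beyhaghi, He and Musco \cite{BHM} use per-element predictions for the matroid \emph{secretary} problem. They obtain consistency $1$ with robustness $1/(2e+2)$, where the prediction-free optimum is $1/e$. We know of no earlier result for general matroids that improves on the prophet ratio $1/2$ under exact predictions while retaining it under bad ones.

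Without predictions, Feldman, Svensson and Zenklusen \cite{FSZ} used greedy selection on a chain of minors to obtain ratio $1/4$ against an \emph{almighty} adversary, who orders the elements after seeing all values. Kalantarzadeh and Pashkovich \cite{KP} obtained $1/2$ with an almost non-adaptive algorithm. MacRury, Nuti and Vondr\'ak \cite{MNV} use prices on a chain of minors for matchoids. Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM} recently obtained $1/2$ against the almighty adversary. Our main theorem contains that guarantee as the case $\tv=0$.

Selection on a chain of minors is therefore not new. Our contribution lies in the choice of the chain, the bound on collisions, and the use of predictions. Our thresholds generalize that of Samuel-Cahn \cite{SC88}, which \cite{BCL} also use. Our second rule is a version of the balanced thresholds of \cite{KW}, with a fixed vector in place of a fresh sample.

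\section{Model and Definitions}

\paragraph{The Matroid Prophet Inequality}
Let $M$ be a finite matroid on $E$ with rank function $r$. We delete any loops. Write $r(U\mid Z)=r(U\cup Z)-r(Z)$. A set is \emph{independent over $Z$} if it is independent in the contraction $M/Z$. A \emph{basis of $T$ over $Z$} is a maximal subset of $T\setminus Z$ that is independent over $Z$, and it has $r(T\mid Z)$ elements. Any subset of $T$ that spans $T$ together with $Z$ contains such a basis.

For $w\in\mathbb R_+^E$, let $w(A)=\sum_{i\in A}w_i$, and let $\opt(w)$ be the largest weight of an independent set. We write $\{w\ge t\}$ for $\{i:w_i\ge t\}$, and $w\vee z$ for the coordinatewise maximum. The values $X=(X_i)_{i\in E}$ are independent and non-negative, with finite means. They may have atoms. The benchmark is $\OPT=\E\opt(X)$, which we assume is positive.

\paragraph{Algorithms with Predictions}
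The algorithm knows $M$ and the distributions. It receives $\tv\le X$, which may depend on $X$ arbitrarily unless it is assumed separable. The prediction is \emph{exact} if $\tv=X$. The elements then arrive in an order chosen by an adversary who knows $X$, $\tv$ and the algorithm's coins.

A \emph{rule} is a deterministic algorithm. Each of our rules \emph{reserves} an independent set on seeing $\tv$, and accepts those elements when they arrive. An algorithm has \emph{profile} $(C,R)$ if its expected value is at least $C$ under the exact prediction, and at least $R$ under every admissible prediction. Profiles are not normalized by $\OPT$.

\begin{claim}\label{cl:mix}
Fix $(C^*,R^*)$ and a family of rules with given profiles. Suppose that for every $\lambda\in[0,1]$ one of these profiles satisfies
\[
\lambda C+(1-\lambda)R>\lambda C^*+(1-\lambda)R^* .
\]
Then a convex combination of at most two of the profiles is coordinatewise at least $(C^*,R^*)$.
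\end{claim}

\begin{proof}
The inequality is open in $\lambda$, so finitely many rules cover $[0,1]$. Suppose that the convex hull of their profiles missed the quadrant above $(C^*,R^*)$. A separating line would have a normal of the form $(\lambda,1-\lambda)$, contradicting the hypothesis. So the hull meets the quadrant. Moving up and to the right, we reach an edge or a vertex of the hull.
\end{proof}

\paragraph{Notation}
Fix a threshold $t\ge0$ and sets $U,Z\subseteq E$. The \emph{active} elements of $U$ are $S_t(U)=\{i\in U:X_i\ge t\}$, and the \emph{surplus} of an active element is $X_i-t$. Let $\lo_t(U\mid Z)$ and $\hi_t(U\mid Z)$ be the smallest and largest total surplus of a basis of $S_t(U)$ over $Z$.

Order the elements by value, breaking ties by index. Let $L_i$ and $H_i$ be the elements of $S_t(U)$ below and above $i$. The greedy algorithm gives
\begin{equation}\label{eq:greedy}
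\begin{aligned}
\lo_t(U\mid Z)&=\sum_{i\in U}(X_i-t)^+\,\one[i\notin\spn(Z\cup L_i)],\\
\hi_t(U\mid Z)&=\sum_{i\in U}(X_i-t)^+\,\one[i\notin\spn(Z\cup H_i)].
\end{aligned}
\end{equation}
Both are non-increasing in $Z$. The second is also the largest weight, under $(X_i-t)^+$, of a subset of $U$ that is independent over $Z$. Define
\[
f_t(U\mid Z)=\E\lo_t(U\mid Z),\qquad
G_t(U\mid Z)=\E\hi_t(U\mid Z),\qquad
u_t(U\mid Z)=\E r\bigl(U\mid Z\cup S_t(U)\bigr).
\]
Thus $u_t$ is the expected rank that the active elements leave unused.

\section{Base Thresholds}

All our rules use the following decomposition. Part (a) says that the worst-case surplus pays for the unused rank, even after any further contraction. Part (b) compares the total surplus $g$ with the surplus $G$ that can be collected inside the layers. The smaller $G$ is relative to $g$, the larger the thresholds must be.

\begin{theorem}\label{thm:layers}
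For every $\kappa\ge1$ there are a partition of $E$ into layers $E_1,\dots,E_m$ and thresholds $t_1>\dots>t_m\ge0$ with the following properties. Put $F_j=E_1\cup\dots\cup E_j$, $F_0=\emptyset$, $r_j=r(E_j\mid F_{j-1})$, and $\tau_i=t_j$ for $i\in E_j$. Put
\[
\Phi=\opt(\tau)=\sum_jt_jr_j,\qquad
g=\sum_{i\in E}\E(X_i-\tau_i)^+,\qquad
G=\sum_jG_{t_j}(E_j\mid F_{j-1}).
\]
\begin{enumerate}
\item[(a)] $f_{t_j}(E_j\mid Z)\ge\kappa t_j\,u_{t_j}(E_j\mid Z)$ for every $j$ and every $Z\supseteq F_{j-1}$.
\item[(b)] $g^2\le\kappa\Phi G$ and $g<\kappa\Phi$.
\end{enumerate}
\end{theorem}

For later use, note that
\begin{equation}\label{eq:benchmark}
\OPT\le\E\opt(X\vee\tau)\le\Phi+g<(1+\kappa)\Phi .
\end{equation}

\subsection*{Good Sets}

\begin{definition}
Let $\Psi_t(U\mid Z)=f_t(U\mid Z)-\kappa t\,u_t(U\mid Z)$. A set $U\subseteq E\setminus F$ is \emph{$t$-good over $F$} if $\Psi_t(U\mid Z)\ge0$ for all $Z\supseteq F$.
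\end{definition}

We drop the subscript $t$ in the next two proofs.

\begin{lemma}\label{lem:extension}
If $U$ is $t$-good over $F$ and $U'$ is $t$-good over $F\cup U$, then $U\cup U'$ is $t$-good over $F$.
\end{lemma}

\begin{proof}
Fix $Z\supseteq F$, and let $S=S(U)$ and $S'=S(U')$. Let $B$ be any basis of $S\cup S'$ over $Z$. Then $B\cap U$ spans $S$ together with $Z\cup S'$, and $B\cap U'$ spans $S'$ together with $Z\cup U$. Surpluses are non-negative, so
\[
\lo(U\cup U'\mid Z)\ge\lo(U\mid Z\cup S')+\lo(U'\mid Z\cup U).
\]
We also have
\[
r(U\cup U'\mid Z\cup S\cup S')=r(U\mid Z\cup S'\cup S)+r(U'\mid Z\cup U\cup S').
\]
Since $S'$ is independent of the values in $U$, taking expectations gives
\[
\Psi(U\cup U'\mid Z)\ge\E_{S'}\Psi(U\mid Z\cup S')+\Psi(U'\mid Z\cup U)\ge0.\qedhere
\]
\end{proof}

\subsection*{Bounding Collisions}

For a threshold $t$, write $g_i=\E(X_i-t)^+$ and $x_i=\Pr[X_i>t]$, and put
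\[
\hat g_t(U)=\sum_{i\in U}(1+x_i/2)\,g_i .
\]
The factors $1+x_i/2$ serve only to make the second inequality in (b) strict.

\begin{lemma}\label{lem:collision}
Suppose that no nonempty set is $t$-good over $F$. Then every $U\subseteq E\setminus F$ satisfies
\[
\hat g_t(U)^2\le\kappa t\;r(U\mid F)\;G_t(U\mid F).
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$. The empty set is trivial, so let $U\neq\emptyset$ and $S=S(U)$. Among the sets $Z\supseteq F$ that minimize $\Psi(U\mid Z)$, take an inclusion-maximal one. The minimum is negative, so $V=U\setminus Z$ is nonempty. For $i\in V$, let $a_i$ and $b_i$ be the expectations of the $i$th terms of $\lo(U\mid Z)$ and $\hi(U\mid Z)$ in \eqref{eq:greedy}. Let
\[
\pi_i=\Pr[i\notin\spn(Z\cup S)].
\]

\emph{Step 1: consequences of minimality.}
Let $Y\subseteq V$, and let $B$ be a basis of $Y$ over $Z$. By \eqref{eq:greedy}, replacing $Z$ by $Z\cup Y$ decreases $f$ by at least $\sum_{i\in Y}a_i$. It decreases $u$ by exactly $\E r(Y\mid Z\cup S)$, which is at most $\sum_{i\in B}\pi_i$. The minimality of $\Psi(U\mid Z)$ therefore gives
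\begin{equation}\label{eq:local}
\sum_{i\in Y}a_i\le\kappa t\sum_{i\in B}\pi_i .
\end{equation}
Moreover, every $\pi_i$ is positive. Otherwise adding $i$ to $Z$ would leave $u$ unchanged and would not increase $f$, contradicting maximality.

Number $V$ as $1,\dots,k$ with $\pi_1\le\dots\le\pi_k$. Let $B$ be the basis of $V$ over $Z$ found greedily in this order. Apply \eqref{eq:local} to each prefix $Y=\{1,\dots,l\}$ with its basis $B\cap Y$. Multiply by $1/\pi_l-1/\pi_{l+1}\ge0$, where $1/\pi_{k+1}=0$, and sum over $l$. This yields
\begin{equation}\label{eq:abel}
\sum_{i\in V}\frac{a_i}{\pi_i}\le\kappa t\,|B|=\kappa t\,r(U\mid Z).
\end{equation}

\emph{Step 2: negative correlation.}
Fix $i\in V$ and condition on $X_i=x\ge t$. Let $\ell(x)$ and $h(x)$ be the conditional probabilities of the events
\[
i\notin\spn(Z\cup L_i)\qquad\text{and}\qquad i\notin\spn(Z\cup H_i).
\]
Each other element of $U$ independently lies in $L_i$, in $H_i$, or in neither. Given $H_i$, the remaining elements join $L_i$ independently, with probabilities that do not depend on $H_i$. So the probability of the first event given $H_i$ is non-decreasing in $H_i$. The indicator of the second event is non-increasing in $H_i$.

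Harris's inequality \cite{Harris} says that, under a product distribution on subsets, a non-decreasing and a non-increasing function have non-positive covariance. Hence both events occur with probability at most $\ell(x)h(x)$.

Let $\pi_i'=\Pr[i\notin\spn(Z\cup(S\setminus\{i\}))]$. This event is independent of $X_i$ and implies both events above, so $\pi_i'\le\ell(x)h(x)$. By Cauchy--Schwarz,
\[
a_ib_i=\E\bigl[(X_i-t)^+\ell(X_i)\bigr]\;\E\bigl[(X_i-t)^+h(X_i)\bigr]\ge\pi_i'\,g_i^2 .
\]
We have $\pi_i=\Pr[X_i<t]\,\pi_i'\le(1-x_i)\pi_i'$ and $(1-x_i)(1+x_i/2)^2\le1$. Thus $(1+x_i/2)g_i\le\sqrt{a_ib_i/\pi_i}$. Since $\sum_{i\in V}b_i=G(U\mid Z)$, Cauchy--Schwarz and \eqref{eq:abel} give
\begin{equation}\label{eq:piece}
\hat g(V)^2\le\kappa t\;r(U\mid Z)\;G(U\mid Z).
\end{equation}

\emph{Step 3: induction.}
A subset of $U\cap Z$ that is independent over $F$, together with a subset of $V$ that is independent over $Z$, is independent over $F$. Hence
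\[
r(U\cap Z\mid F)+r(U\mid Z)\le r(U\mid F),\qquad
G(U\cap Z\mid F)+G(U\mid Z)\le G(U\mid F).
\]
Apply the induction hypothesis to $U\cap Z$. Adding its square root to that of \eqref{eq:piece} and using Cauchy--Schwarz proves the lemma.
\end{proof}

\subsection*{Threshold Construction}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Set $t_0=\infty$. While $F_{j-1}\ne E$, let $t_j$ be the largest real $t\in[0,t_{j-1}]$ for which some nonempty set is $t$-good over $F_{j-1}$. Let $E_j$ be an inclusion-maximal such set.

The largest $t$ exists for three reasons. First, every set is $0$-good. Second, for $U\neq\emptyset$ we have $f_t(U\mid\emptyset)\to0$ and $u_t(U\mid\emptyset)\to r(U)\ge1$ as $t\to\infty$, so the candidates are bounded. Third, there are finitely many sets, and each $\Psi_t(U\mid Z)$ is left-continuous in $t$ by dominated convergence.

Part (a) holds by construction. By Lemma~\ref{lem:extension} and the maximality of $E_j$, no nonempty set is $t_j$-good over $F_j$. So the thresholds strictly decrease.

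For $t_j<t<t_{j-1}$, no nonempty set is $t$-good over $F_{j-1}$. Apply Lemma~\ref{lem:collision} to $E_j$ and let $t\downarrow t_j$. Both $\hat g_t$ and $G_t$ are right-continuous, so
\[
\hat g_{t_j}(E_j)^2\le\kappa t_jr_j\,G_{t_j}(E_j\mid F_{j-1}).
\]
By Cauchy--Schwarz, $\hat g=\sum_j\hat g_{t_j}(E_j)$ satisfies $\hat g^2\le\kappa\Phi G$. Since $G\le g\le\hat g$, we get $g^2\le\kappa\Phi G$ and $\hat g\le\kappa\Phi$. If $g>0$, then $g<\hat g$. If $g=0$, then $\Phi\ge\OPT>0$. In both cases $g<\kappa\Phi$.
\end{proof}

\section{\texorpdfstring{$\alpha$}{alpha}-Oblivious Algorithms}

\subsection{Approximation Mechanism}

\begin{theorem}\label{thm:main}
For every matroid and all independent value distributions, there is an algorithm such that every conservative prediction and every arrival order give
\[
\E[\ALG]\ge\max\Bigl\{\tfrac12\OPT,\ \tfrac34\OPT-\E\opt(X-\tv)\Bigr\}.
\]
If the prediction has quality $\alpha$, then also $\E[\ALG]\ge\frac{3\alpha}4\OPT$. The algorithm makes one random choice between two rules.
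\end{theorem}

We analyze two kinds of rules and then apply Claim~\ref{cl:mix}. Call a profile $(C,R)$ of a rule \emph{smooth} if there is an independent set $B$, depending only on $X$, such that $\E X(B)=C$ and the rule always earns at least $\tv(B)$. Such a rule earns at least $C-\E\opt(X-\tv)$ in expectation, and at least $\alpha C$ under quality $\alpha$.

From now on we use the notation of Theorem~\ref{thm:layers}, and write $S_j=S_{t_j}(E_j)$.

\subsection{Layered Rule Bound}

The \emph{layered rule} treats each layer $j$ separately.
\begin{enumerate}
\item Reserve a basis of $\{i\in E_j:\tv_i\ge t_j\}$ over $F_{j-1}$ of maximum predicted weight.
\item Accept an unreserved $i\in E_j$ if $X_i\ge t_j$ and $i$ is not spanned by $F_{j-1}$ together with the elements of $E_j$ already reserved or accepted.
\end{enumerate}
The output in layer $j$ is independent over $F_{j-1}$, so the whole output is independent.

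\begin{lemma}\label{lem:layered}
Let $\lambda\in[0,1)$ and $\kappa=1/(1-\lambda)$. The layered rule has a smooth profile with
\[
\lambda C+(1-\lambda)R\ge\Phi+\lambda G\ge\Phi+\lambda(1-\lambda)\frac{g^2}{\Phi}.
\]
\end{lemma}

\begin{proof}
Reserved elements are active because $\tv\le X$. So, for every prediction and order, the output in layer $j$ is a basis of $S_j$ over $F_{j-1}$. Its value is at least
\[
t_j\,r(S_j\mid F_{j-1})+\lo_{t_j}(E_j\mid F_{j-1}).
\]
Let $B_j$ be such a basis of maximum true weight. The reserved set maximizes the total of $(\tv_i-t_j)^+$ among subsets of $E_j$ independent over $F_{j-1}$. Hence the value in layer $j$ is also at least
\[
t_j|B_j|+\sum_{i\in B_j}(\tv_i-t_j)^+\ge\tv(B_j).
\]
Abbreviate $f_{t_j}(E_j\mid F_{j-1})$ and $u_{t_j}(E_j\mid F_{j-1})$ to $f_j$ and $u_j$. Since $\E r(S_j\mid F_{j-1})=r_j-u_j$, we obtain the smooth profile
\[
C=\Phi-\sum_jt_ju_j+G,\qquad R=\Phi-\sum_jt_ju_j+\sum_jf_j .
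\]
Theorem~\ref{thm:layers}(a) gives $(1-\lambda)f_j\ge t_ju_j$, which proves the first inequality. Part (b) gives the second.
\end{proof}

\subsection{Exchange Rule Bound}\label{sec:exchange}

Fix $\theta\in[0,1]$ and put $z=\theta\tau$. For $w\in\mathbb R_+^E$, run the greedy algorithm on $w\vee z$ in decreasing order of weight. Break ties first in favor of elements with $w_i\ge z_i$, and then by index. Split the resulting basis into the set $B(w)$ of elements with $w_i\ge z_i$ and the remaining set $B^0(w)$. We think of $B^0(w)$ as placeholders, and put $\res(w)=z(B^0(w))$.

For an independent set $A$, let $\varphi(A)$ be the largest $z$-weight of a set independent over $A$. Counting the greedy choices at each weight gives
\begin{equation}\label{eq:res}
\begin{aligned}
\res(w)&=\sum_t t\cdot r\bigl(\{z\ge t\}\mid\{w\ge t\}\cup\{z>t\}\bigr),\\
\varphi(A)&=\sum_t t\cdot r\bigl(\{z\ge t\}\mid A\cup\{z>t\}\bigr),
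\end{aligned}
\end{equation}
where $t$ ranges over the distinct entries of $z$. Also $\varphi(A)=\int_0^\infty r(\{z>t\}\mid A)\,dt$. So for $i\notin\spn(A)$,
\begin{equation}\label{eq:price}
\varphi(A)-\varphi(A\cup\{i\})=\int_0^\infty\one\bigl[i\in\spn(A\cup\{z>t\})\bigr]\,dt .
\end{equation}

The \emph{exchange rule} with parameter $\theta$ works as follows.
\begin{enumerate}
\item Reserve $A=B(\tv)$.
\item Accept an unreserved $i$, and add it to $A$, if $i\notin\spn(A\cup\{z>X_i\})$.
\end{enumerate}
Define $W(\theta)=\E\opt(X\vee\theta\tau)$ and $D(\theta)=\E\tau(B^0(X))$. Thus $\E\res(X)=\theta D(\theta)$.

\begin{lemma}\label{lem:exchange}
The exchange rule has the smooth profile
\[
C=W(\theta)-\theta D(\theta),\qquad R=\theta\Phi-\theta D(\theta).
\]
The function $W$ is convex, non-decreasing and Lipschitz. It satisfies $W(0)=\OPT$ and $W'=D$ almost everywhere.
\end{lemma}

\begin{proof}
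Initially $X(A)+\varphi(A)\ge\tv(B(\tv))+z(B^0(\tv))=\opt(\tv\vee z)$. When $i$ is accepted, the integrand in \eqref{eq:price} vanishes for $t\ge X_i$. So $X(A)+\varphi(A)$ never decreases.

At the end, every element with $X_i\ge t$ lies in $\spn(A\cup\{z>t\})$, whether it was accepted or rejected. By \eqref{eq:res}, $\varphi(A)\le\res(X)$. Therefore
\[
X(A)\ge\opt(\tv\vee z)-\res(X).
\]
The term $\opt(\tv\vee z)$ is at least $\opt(z)=\theta\Phi$. It is also at least $\tv(B(X))+\res(X)$. Since $X(B(X))=\opt(X\vee z)-\res(X)$, this proves the profile.

For each $X$, the function $\opt(X\vee\theta\tau)$ is convex, non-decreasing and $\Phi$-Lipschitz in $\theta$. Evaluating the basis $B(X)\cup B^0(X)$ at another parameter $\theta'$ gives $W(\theta')\ge W(\theta)+(\theta'-\theta)D(\theta)$. So $D(\theta)$ is a subgradient of $W$.
\end{proof}

With $\theta=0$ the rule selects the predicted optimum, and its profile is $(\OPT,0)$.

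\subsection{Proof of the Main Theorem}

We need one numerical fact, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:calculus}
For every $\lambda\in[1/4,2/3]$ there is an $a\ge1$ such that
\[
P=\frac{4a}{2+\lambda}-\frac{a-1}{\lambda}\qquad\text{and}\qquad Q=a^{1-1/\lambda}
\]
satisfy $P>0$ and $4\lambda(1-\lambda)P(P-Q)>1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Claim~\ref{cl:mix} to the layered and exchange rules, over all $\kappa$ and $\theta$, with target $(\frac34\OPT,\frac12\OPT)$. All their profiles are smooth, so the theorem follows. Fix $\lambda\in[0,1]$, and let $L$ be the supremum of $\lambda C+(1-\lambda)R$ over these rules. We must show that
\begin{equation}\label{eq:goal}
L>\frac{2+\lambda}{4}\,\OPT .
\end{equation}
For $\lambda>2/3$, the profile $(\OPT,0)$ suffices. Otherwise take $\kappa=1/(1-\lambda)$.

\paragraph{Case 1: $\lambda\le1/4$.}
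Put $\sigma=(1-\lambda)g/\Phi$, so that $0\le\sigma<1$. By Lemma~\ref{lem:layered} and \eqref{eq:benchmark},
\begin{align*}
\frac{1-\lambda}{\Phi}\bigl((2-\lambda)L-\OPT\bigr)
&\ge(2-\lambda)(1-\lambda+\lambda\sigma^2)-(1-\lambda+\sigma)\\
&=(1-\sigma)\bigl((1-\lambda)^2-\lambda(2-\lambda)\sigma\bigr)>0 .
\end{align*}
Since $1/(2-\lambda)\ge(2+\lambda)/4$, this proves \eqref{eq:goal}.

\paragraph{Case 2: $1/4\le\lambda\le2/3$.}
By Lemma~\ref{lem:exchange}, for almost every $\theta\in(0,1)$,
\[
L\ge\lambda W(\theta)+(1-\lambda)\theta\Phi-\theta W'(\theta).
\]
Equivalently,
\[
\bigl(\theta^{-\lambda}W(\theta)\bigr)'\ge(1-\lambda)\Phi\,\theta^{-\lambda}-L\,\theta^{-\lambda-1}.
\]
Take $a,P,Q$ from Lemma~\ref{lem:calculus}, and integrate from $\xi=a^{-1/\lambda}$ to $1$. This gives
\[
W(1)-aW(\xi)\ge(1-Q)\Phi-\frac{a-1}{\lambda}L .
\]
Since $W(\xi)\ge\OPT$ and $W(1)\le\Phi+g$, we obtain
\begin{equation}\label{eq:ode}
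a\,\OPT\le g+Q\Phi+\frac{a-1}{\lambda}L .
\end{equation}
On the other hand, Lemma~\ref{lem:layered} gives
\[
PL-Q\Phi-g\ge P\lambda(1-\lambda)\frac{g^2}{\Phi}-g+(P-Q)\Phi>0,
\]
because this quadratic in $g$ has a positive leading coefficient and a negative discriminant. Substituting into \eqref{eq:ode},
\[
a\,\OPT<\Bigl(P+\frac{a-1}{\lambda}\Bigr)L=\frac{4a}{2+\lambda}L,
\]
which is \eqref{eq:goal}.
\end{proof}

\section{The Consistency--Robustness Frontier}

\begin{theorem}\label{thm:frontier}
Let $0<\eta\le1/2$. For every matroid and all independent value distributions, there are
\begin{enumerate}
\item[(i)] a $(1-\eta^2)$-consistent algorithm that is $2\eta(1-\eta)$-robust against separable predictions;
\item[(ii)] a $(1-\eta^2)$-consistent algorithm that is $\eta(1-\eta)$-robust against all conservative predictions.
\end{enumerate}
\end{theorem}

Consistency near $1$ requires reservations that cross the layers. Our third rule reserves as the exchange rule does, and then selects as the layered rule does.

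\subsection{Guarded Rule Bound}

Use the notation of Section~\ref{sec:exchange} with $\theta=1$. Write $W=W(1)$ and $D=D(1)$. The \emph{guarded rule} works as follows.
\begin{enumerate}
\item Reserve $I=B(\tv)$, and set $A_j=\emptyset$ for every $j$.
\item Accept an unreserved $i\in E_j$, and add it to $A_j$, if $X_i\ge t_j$ and $i\notin\spn(I\cup F_{j-1}\cup A_j)$.
\end{enumerate}
Each $A_j$ is independent over $I\cup F_{j-1}$, so the output is independent. For a vector $w$, put
\[
Z_j(w)=F_{j-1}\cup\{i\notin F_j:w_i\ge t_j\}.
\]
This set does not depend on the coordinates of $w$ in $E_j$.

\begin{lemma}\label{lem:guarded}
For every conservative prediction and every order, the guarded rule earns at least
\[
\sum_j\Bigl[t_j\bigl(r_j-r(E_j\mid Z_j(\tv)\cup S_j)\bigr)+\lo_{t_j}\bigl(E_j\mid Z_j(\tv)\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
List $I$ in the order in which the greedy algorithm picks it, and let $I_{<i}$ be the set of predecessors of $i$. Put $p_i=\varphi(I_{<i})-\varphi(I_{<i}\cup\{i\})$. The elements scanned before $i$ include $I_{<i}$ and $\{\tau>\tv_i\}$, and they do not span $i$. So \eqref{eq:price} gives $p_i\le\tv_i\le X_i$. Let
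\[
I_j=\{i\in I\cap E_j:i\notin\spn(I_{<i}\cup F_{j-1})\}.
\]
For $i\in I_j$, \eqref{eq:price} gives $p_i\le t_j$. By telescoping and \eqref{eq:res},
\[
\sum_{i\in I}p_i=\Phi-\varphi(I)=\sum_jt_j\bigl(r_j-r(E_j\mid I\cup F_{j-1})\bigr).
\]
At the end, $A_j$ is a basis of $S_j$ over $I\cup F_{j-1}$. Hence the value of the output is at least
\begin{equation}\label{eq:guarded}
\sum_j\Bigl[t_j\bigl(r_j-r(E_j\mid I\cup F_{j-1}\cup S_j)\bigr)+\sum_{i\in I_j\cup A_j}(X_i-t_j)\Bigr].
\end{equation}
Fix $j$. Write $Z=Z_j(\tv)$, and let $I'=\{i\in I:\tv_i\ge t_j\}$, which is a prefix of $I$.

Consider an element of $Z\setminus F_{j-1}$. The greedy algorithm either puts it in $I$ or finds it spanned by earlier choices. By the tie-breaking rule, any placeholder among those choices has weight above $t_j$, and so lies in $F_{j-1}$. Thus $Z\subseteq\spn(I\cup F_{j-1})$, and
\[
r(E_j\mid I\cup F_{j-1}\cup S_j)\le r(E_j\mid Z\cup S_j).
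\]

The elements of $I\setminus I'$ are picked after all of $I'\cup F_j$ has been scanned. So they are independent over $I'\cup F_j$, and removing them does not change the relation $S_j\subseteq\spn(I\cup F_{j-1}\cup A_j)$. That is,
\[
S_j\subseteq\spn(I'\cup F_{j-1}\cup A_j).
\]
Each element of $I'$ lies in $Z\cup I_j$ or is spanned by its predecessors together with $F_{j-1}$. By induction along $I'$, we get $I'\subseteq\spn(Z\cup I_j)$. Therefore $I_j\cup A_j$, which is a subset of $S_j$, spans $S_j$ together with $Z$. Its surplus is at least $\lo_{t_j}(E_j\mid Z)$. Substituting both bounds into \eqref{eq:guarded} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:guardedprofile}
The guarded rule has profile $(W-D,\ \Phi+(\kappa-1)D)$ against separable predictions. It has profile $(W-D,\ \kappa D)$ against all conservative predictions.
\end{lemma}

\begin{proof}
Under the exact prediction it earns at least $X(B(X))$, whose mean is $W-D$. For robustness, note that $Z_j(\tv)\subseteq Z_j(X)$ and $Z_j(X)\cup S_j=F_{j-1}\cup\{X\ge t_j\}$. By \eqref{eq:res},
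\[
D=\sum_jt_j\,\E r\bigl(E_j\mid Z_j(X)\cup S_j\bigr).
\]

If the prediction is separable, then $Z_j(\tv)$ is independent of the values in $E_j$. Condition on it and apply Theorem~\ref{thm:layers}(a). The bound of Lemma~\ref{lem:guarded} then has mean at least
\[
\Phi+(\kappa-1)\sum_jt_j\,\E r\bigl(E_j\mid Z_j(\tv)\cup S_j\bigr)\ge\Phi+(\kappa-1)D .
\]

In general, discard the first term of each summand in Lemma~\ref{lem:guarded}, which is non-negative. The second term is at least $\lo_{t_j}(E_j\mid Z_j(X))$. The set $Z_j(X)$ is independent of the values in $E_j$, so Theorem~\ref{thm:layers}(a) gives a total mean of at least $\kappa D$.
\end{proof}

\subsection{Proof of the Trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
(i) For $\lambda<1$, take $\kappa=1/(1-\lambda)$. By \eqref{eq:benchmark}, $\Phi>\frac{1-\lambda}{2-\lambda}W$. The first profile in Lemma~\ref{lem:guardedprofile} therefore satisfies
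\[
\lambda C+(1-\lambda)R=\lambda W+(1-\lambda)\Phi>\frac{W}{2-\lambda}\ge\frac{\OPT}{2-\lambda}.
\]
On the other hand,
\[
\lambda(1-\eta^2)+(1-\lambda)\,2\eta(1-\eta)=2(1-\eta)-(2-\lambda)(1-\eta)^2\le\frac1{2-\lambda}.
\]
For $\lambda=1$, use the profile $(\OPT,0)$. Claim~\ref{cl:mix} now gives the algorithm.

(ii) Take $\kappa=(1-\eta)/\eta$, so that $\Phi\ge\eta W$ by \eqref{eq:benchmark}. Put $d=D/W\in[0,1]$.

If $d\le\eta^2$, use the exchange rule with $\theta=1$. It has $C=W-D\ge(1-\eta^2)W$ and $R=\Phi-D\ge\eta(1-\eta)W$.

If $d>\eta^2$, use the guarded rule with probability $q=\eta^2/d$, and select the predicted optimum otherwise. Then
\[
C\ge\bigl(q(1-d)+1-q\bigr)\OPT=(1-\eta^2)\OPT,\qquad
R\ge q\kappa D=\eta(1-\eta)W .
\]
Since $W\ge\OPT$, both cases give the claim.
\end{proof}

\subsection{Lower Bound}

The two-element instance of \cite{BCL} remains hard with per-element predictions.

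\begin{proposition}
Suppose that on every rank-one instance some algorithm is $C$-consistent and $R$-robust against separable predictions. Then $R\ge1/2$ implies $C\le3/4$. For $0<\eta\le1/2$, $C\ge1-\eta^2$ implies $R\le2\eta(1-\eta)$.
\end{proposition}

\begin{proof}
Fix $\lambda\in[0,1)$ and put $\kappa=1/(1-\lambda)$. Let $X_1=1$ arrive first. Let $X_2=\kappa/\varepsilon$ with probability $\varepsilon$, and $X_2=0$ otherwise. Then $\OPT=1+\kappa-\varepsilon$.

Let $p$ be the probability that the algorithm accepts $X_1$ given the prediction $(1,0)$. Under the exact prediction, it earns at most $p+\kappa$ in expectation. Under the constant prediction $(1,0)$, which is separable, it earns at most $p+(1-p)\kappa$. The average of these bounds with weights $\lambda$ and $1-\lambda$ equals $\kappa$. Letting $\varepsilon\to0$ gives
\[
\lambda C+(1-\lambda)R\le\frac{\kappa}{1+\kappa}=\frac1{2-\lambda}.
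\]
If $R\ge1/2$, then $C\le(3-\lambda)/(4-2\lambda)$ for all $\lambda\in(0,1)$, and we let $\lambda\to0$. For the second statement, take $\lambda=(1-2\eta)/(1-\eta)$.
\end{proof}

\appendix
\section{Deferred Proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
We use $a=1,\frac54,\frac32,2$ on the intervals $[\frac14,\frac25]$, $[\frac25,\frac12]$, $[\frac12,\frac35]$, $[\frac35,\frac23]$, respectively. The table verifies the inequality at the endpoints.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$a$ & $\lambda$ & $P$ & upper bound on $Q$ & lower bound on $4\lambda(1-\lambda)P(P-Q)$\\
\midrule
$1$ & $1/4$ & $16/9$ & $1$ & $28/27$\\
$1$ & $2/5$ & $5/3$ & $1$ & $16/15$\\
$5/4$ & $2/5$ & $35/24$ & $0.72$ & $1.03$\\
$5/4$ & $1/2$ & $3/2$ & $4/5$ & $1.05$\\
$3/2$ & $1/2$ & $7/5$ & $2/3$ & $77/75$\\
$3/2$ & $3/5$ & $115/78$ & $0.764$ & $1.005$\\
$2$ & $3/5$ & $55/39$ & $0.63$ & $1.05$\\
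$2$ & $2/3$ & $3/2$ & $0.71$ & $1.05$\\
\bottomrule
\end{tabular}
\end{center}
Fix one of these values of $a$. The function $\lambda P=4a\lambda/(2+\lambda)-(a-1)$ is increasing and concave, so $P>0$ throughout the interval. The desired inequality is then equivalent to
\[
H(\lambda)=\lambda P-\lambda Q-\frac{1}{4(1-\lambda)P}>0 .
\]
It remains to show that $H$ is concave. The function $\lambda Q=a\lambda e^{-(\ln a)/\lambda}$ has second derivative $(\ln a)^2Q/\lambda^3\ge0$, so it is convex.

For $a=1$, we have $1/((1-\lambda)P)=(2+\lambda)/(4(1-\lambda))$, which is convex. For $a\ge5/4$,
\[
P''=\frac{8a}{(2+\lambda)^3}-\frac{2(a-1)}{\lambda^3}<0,
\qquad\text{because}\qquad
\Bigl(\frac{\lambda}{2+\lambda}\Bigr)^3\le\frac1{64}<\frac1{20}\le\frac{a-1}{4a}.
\]
So $1/P$ is log-convex. The function $1/(1-\lambda)$ is also log-convex, and hence their product is convex. Thus $H$ is concave on each interval and positive at both of its ends.
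\end{proof}

\end{document}
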